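\documentclass[10pt,a4paper]{amsart}
\usepackage{a4,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\diver}{\nabla\cdot}
\newcommand{\dU}{\frac{\delta U}{\delta m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Master equations with local Hamiltonians]{A short proof of well-posedness for master equations with non-separable local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

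\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Ambrose and M\'esz\'aros on short time well-posedness of master equations whose Hamiltonian depends on the pointwise value of the density. The proof rests on one inequality for the heat equation and works for every Sobolev index $s>d/2+2$. Two clauses of the original statement are false when read literally: one concerns the regularity of the measure derivative, the other uniqueness up to the boundary of a ball of densities. We give counterexamples and prove the theorem with these clauses corrected.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, introduced in \cite{LL,HMC}, describe Nash equilibria of differential games with a continuum of agents. The value of such a game, as a function of time, state and population, is expected to solve the \emph{master equation} of P.-L.~Lions. When the data are smooth on the space of measures, and hence nonlocal, classical solutions have been obtained by PDE methods (\cite{CDLL,CCP}), by probabilistic methods (\cite{CCD,MZZ}) and by variational methods (\cite{GS}).

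We are concerned with Hamiltonians that depend \emph{locally} on the density $m$. The equation for $U=U(t,x,m)$, $x\in\T^d$, is then
\begin{equation}\label{eq:master}
\left\{
\begin{aligned}
&-\partial_tU-\Delta U+\cH(t,x,\nabla U,m(x))-\int_{\T^d}\Delta_y\dU(t,x,m)(y)\,dm(y)\\
&\qquad+\int_{\T^d}\nabla_y\dU(t,x,m)(y)\cdot D_p\cH\big(t,y,\nabla U(t,y,m),m(y)\big)\,dm(y)=0,\\
&U(T,x,m)=G(x,m).
\end{aligned}\right.
\end{equation}
Its short time well-posedness on balls of $H^s$ densities, with no convexity, monotonicity or separability, is the main theorem of Ambrose and M\'esz\'aros \cite[Theorem 2.1]{AM}. Theirs is the only proof we know of. It takes the solution of the mean field games system from \cite{Amb} and adds four separate energy arguments: for the linearized system in positive Sobolev spaces, for the same system in negative spaces, for the Taylor remainder, and for the difference of two solutions.

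Our simplification is the following. In the variable $w=(\nabla u,m)$, the mean field games system is a pair of heat equations whose source is a local function of $w$. Differences of solutions, the linearized system, the Taylor remainder and the adjoint of the linearized system all have this same form. One inequality (Lemma \ref{lem:fb}) therefore treats all of them, and it also solves the nonlinear system. We use no result of \cite{AM} or \cite{Amb}.

\medskip

We do not prove \cite[Theorem 2.1]{AM} word for word, because two of its clauses are false as written (see Appendix \ref{sec:examples}).
\begin{itemize}
\item It asserts that $\dU(t,x,m)(\cdot)\in H^s$ for each $(t,x)$, with a uniform bound. This fails for $\cH(t,x,p,q)=-q$, where the kernel is singular at $y=x$. We prove $H^s$ regularity in $y$ after testing in $x$, which is what the estimates of \cite[Section 4]{AM} address. The bound is uniform up to $t=T$ if $G$ itself satisfies it, and cannot be otherwise.
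\item It asserts uniqueness on the whole closed ball on which the equation is posed. This fails because characteristics can leave the ball. We prove uniqueness on any prescribed smaller ball, among solutions whose bounds are uniform in $m$.
\end{itemize}
All the other conclusions are obtained as stated there, under weaker hypotheses.

\medskip

Several ideas below are borrowed. The definition of $U$ by characteristics and its differentiation through the linearized system come from \cite{CDLL}. The spaces $H^{\sigma+1}\times H^\sigma$ are those of \cite{Amb,AM}, and the use of negative norms to study the kernel is from \cite{AM}. A contraction that updates $m$ before $u$ was used in \cite{CGM}, for densities bounded away from zero. Contracting in a low norm on a ball of a high norm is classical (\cite[Chapter 2]{Maj}). Fourier truncation combined with mixing with the uniform density appears in \cite{CD}. Our uniqueness proof is a PDE version of the decoupling argument for forward-backward SDEs in \cite{MPY}.

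\medskip

The paper is organized as follows. Section \ref{sec:prelim} contains the assumptions, the main theorem and three elementary lemmas. Section \ref{sec:mfg} solves the mean field games system and its linearization, Section \ref{sec:dual} gives an estimate in negative norms, and Section \ref{sec:var} differentiates $U$ in the measure variable. The proof is completed in Section \ref{sec:master}.

\section{Preliminaries, assumptions and the main theorem}\label{sec:prelim}

Let $\T^d=\R^d/(2\pi\Z^d)$ and $\ov m=(2\pi)^{-d}$. The norm of $H^\sigma=H^\sigma(\T^d)$ is given by $\|f\|_\sigma^2=\sum_k(1+|k|^2)^\sigma|\hat f(k)|^2$, where $f=\sum_k\hat f(k)e^{ik\cdot x}$. We write $\dot H^\sigma$ for the subspace $\{\hat f(0)=0\}$ and $\langle f,g\rangle=\int f\cdot g$. Let $\sQ$ be the set of probability densities in $H^s$, and $\sQ_\rho=\{m\in\sQ:\|m-\ov m\|_s\le\rho\}$. This set is convex, and it is compact in $H^\sigma$ for $\sigma<s$. We often omit the variable $x$.

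\medskip

{\bf Standing assumptions}

\begin{itemize}
\item[(H1)] $s>d/2+2$ is a real number. We fix $r$ with $d/2<r<s-2$.
\item[(H2)] $\cH=\cH(t,x,p,q)$ is continuous on $[0,T_0]\times\T^d\times\R^d\times[0,\infty)$. Its derivatives in $(x,p,q)$ of order at most $s+2$ are bounded on bounded sets.
\item[(H3)] $G$ maps $\sQ$ to $H^s$, and there are linear maps $DG(m):\dot H^s\to H^s$ such that, for each $\rho>0$, some $L=L(\rho)$ and all $m,\tilde m\in\sQ_\rho$, $\mu\in\dot H^s$,
\begin{gather*}
\|G(\tilde m)-G(m)\|_1\le L\|\tilde m-m\|_0,\qquad \|DG(m)\mu\|_s\le L\|\mu\|_{s-1},\\
\|G(\tilde m)-G(m)-DG(m)(\tilde m-m)\|_s\le L\|\tilde m-m\|_s^2.
\end{gather*}
\end{itemize}

\begin{remark}
These are among the assumptions of \cite{AM}, where the continuity of $\cH$ in $t$ and the condition $G(m)\in H^s$ are implicit. We do not need the restriction $s>\max\{\lceil(d+5)/2\rceil+1,\,4\lceil d/2\rceil+1\}$ made there, nor the two hypotheses on Taylor remainders of $\cH$.
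\end{remark}

\subsection{Derivatives in the measure variable and the notion of solution}

Let $Y$ be a Banach space. We call $W:[0,T]\times\sQ_\rho\to Y$ \emph{uniformly differentiable} if there are linear maps $DW(t,m):\dot H^s\to Y$ such that
\[
\cR_W(t,m,\tilde m):=W(t,\tilde m)-W(t,m)-DW(t,m)(\tilde m-m)
\]
is $o(\|\tilde m-m\|_s)$ in $Y$, uniformly in $t\in[0,T]$ and $m,\tilde m\in\sQ_\rho$. If $DU(t,m)\mu=\int\dU(t,\cdot,m)(y)\mu(y)\,dy$, then integration by parts in $y$ turns the equation in \eqref{eq:master} into
\begin{equation}\label{eq:master2}
\partial_tU+\Delta U=\cH(t,\cdot,\nabla U,m)-DU(t,m)\Big[\Delta m+\diver\big(mD_p\cH(t,\cdot,\nabla U,m)\big)\Big].
\end{equation}

\begin{definition}\label{def:sol}
A function $U:[0,T]\times\T^d\times\sQ_R\to\R$ is a \emph{solution on $\sQ_R$} if:
\begin{itemize}
\item[(a)] for each $m$, $U(\cdot,\cdot,m)\in C^1([0,T]\times\T^d)\cap C([0,T];C^{2,\alpha}(\T^d))$ for some $\alpha\in[0,1)$, and $U(t,m)$ is bounded in $C^2(\T^d)$ uniformly in $(t,m)$;
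\item[(b)] $U$ is uniformly differentiable with values in $C(\T^d)$ and, for $j=0$ or for $j=1$, there is $C$ such that $\|DU(t,m)\mu\|_j\le C\|\mu\|_{j-1}$ for all $t,m,\mu$;
\item[(c)] $U(T,\cdot)=G$, and \eqref{eq:master2} holds on $(0,T)\times\T^d\times\sQ_R$.
\end{itemize}
\end{definition}

By (b), $DU(t,m)$ extends to $\dot H^0$, so the last term of \eqref{eq:master2} is defined in $L^2$. The other terms are continuous in $x$, so (c) is a pointwise identity. A solution in the sense of \cite[Definition 2.4]{AM}, with its bounds and its remainder uniform in $m$, satisfies Definition \ref{def:sol} with $j=0$. The properties of the kernel are part of the conclusion of the theorem.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)} and let $0<R'<R$. There are $T_*,C>0$, depending only on the data, $R$ and $R'$, such that the following holds for $0<T\le T_*$.
\begin{itemize}
\item[(1)] There is a solution $U$ on $\sQ_R$. It satisfies {\rm(a)} for every $\alpha<\min\{1,s-2-d/2\}$ and {\rm(b)} with $j=1$.
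\item[(2)] For $t<T$, $DU(t,m)$ has a kernel $\dU(t,\cdot,m)(y)\in H^{-s}$, with which \eqref{eq:master} holds. The kernel and its first two $y$-derivatives are continuous from $[0,T)\times\sQ_R\times\T^d$ to $H^{-s}$, and for $\phi\in H^{s}$,
\begin{equation}\label{eq:kernel}
\Big\|\,y\mapsto\Big\langle\dU(t,\cdot,m)(y),\phi\Big\rangle\Big\|_s\le C(T-t)^{-\lceil s\rceil}\|\phi\|_{s-1}.
\end{equation}
The factor $(T-t)^{-\lceil s\rceil}$ can be dropped, and $t=T$ included, if the data satisfy
\begin{equation}\label{eq:Gneg}
\|DG(m)\mu\|_{1-s}\le L\|\mu\|_{-s}\qquad(m\in\sQ_{R+2},\ \mu\in\dot H^s).
\end{equation}
\item[(3)] Every solution on $\sQ_R$ coincides with $U$ on $[0,T]\times\T^d\times\sQ_{R'}$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{eq:Gneg} is just the uniform form of \eqref{eq:kernel} at $t=T$. The proof of \cite[Theorem 4.1]{AM} uses the bound $\|DG(m)\mu\|_{-s}\le L\|\mu\|_{-s-1}$, which is not among the stated hypotheses and which implies \eqref{eq:Gneg} by interpolation with \eqref{eq:G} below. As for (3), the radii $R<R+1$ give uniqueness on all of $\sQ_R$ among solutions defined on $\sQ_{R+1}$, for a time depending only on the data and $R$.
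\end{remark}

\subsection{The strategy of the proof}

We set $U(t_0,m_0)=u(t_0)$, where $(u,m)$ solves, on $I=[t_0,T]$, the mean field games system
\begin{equation}\label{eq:mfg}
\left\{
\begin{aligned}
\partial_tm-\Delta m&=\diver\big(mD_p\cH(t,x,\nabla u,m)\big),& m_{t_0}&=m_0,\\
\partial_tu+\Delta u&=\cH(t,x,\nabla u,m),& u(T)&=G(m_T).
\end{aligned}\right.
\end{equation}

{\bf Step 1.} We solve \eqref{eq:mfg} and its linearization by contraction.

{\bf Step 2.} We obtain \eqref{eq:kernel} from the regularity of the adjoint system.

{\bf Step 3.} We show that the linearized system gives $DU$.

Existence and uniqueness then both follow from the chain rule along $t\mapsto m_t$.

\subsection{Some preliminary estimates}

We use the Sobolev embeddings, and interpolation of norms and of linear operators in the scale $H^\sigma$. In particular, a map that is continuous into $L^2$ and bounded in $H^\sigma$ is continuous into $H^{\sigma'}$ for $\sigma'<\sigma$. Since $H^{s-1}$ is an algebra, duality and interpolation give
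\begin{equation}\label{eq:product}
\|af\|_\sigma\le C\|a\|_{s-1}\|f\|_\sigma,\qquad|\sigma|\le s-1.
\end{equation}
Throughout, $T\le\min\{1,T_0\}$ and $X^\sigma=C(I;H^\sigma)\cap L^2(I;H^{\sigma+1})$, with the sum of the two norms.

\begin{lemma}\label{lem:heat}
Let $\sigma\in\R$, $f_0\in H^\sigma$ and $g\in L^2(I;H^{\sigma-1})$. The unique distributional solution of $\partial_tf-\Delta f=g$, $f(t_0)=f_0$, lies in $X^\sigma$, and
\[
\|f\|_{X^\sigma}\le c\big(\|f_0\|_\sigma+\|g\|_{L^2(I;H^{\sigma-1})}\big)
\]
with an absolute constant $c$. The same holds for $\partial_tf+\Delta f=g$, $f(T)=f_0$.
\end{lemma}

\begin{proof}
With $\lambda=1+|k|^2$, the $k$-th Fourier coefficient solves $\hat f'+\lambda\hat f=\hat f+\hat g$. Hence $\frac{d}{dt}|\hat f|^2+\lambda|\hat f|^2\le2|\hat f|^2+\lambda^{-1}|\hat g|^2$, and
\[
\sup_I|\hat f|^2+\lambda\int_I|\hat f|^2\le2e^2\Big(|\hat f_0|^2+\lambda^{-1}\int_I|\hat g|^2\Big).
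\]
Multiply by $\lambda^\sigma$ and sum over $k$. The Fourier series converges in $H^\sigma$ uniformly on $I$, which gives continuity. For the second problem, reverse time.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $0<\sigma\le\ell$ with $\ell$ an integer, and let the derivatives of $\Psi(x,w)$ of order at most $\ell$ be bounded on bounded sets. Then $\|\Psi(\cdot,w)\|_\sigma\le C(1+\|w\|_\sigma)$ for vector-valued $w\in H^\sigma\cap L^\infty$. The constant depends on $\Psi$ and $w$ only through these bounds and $\|w\|_{L^\infty}$.
\end{lemma}

\begin{proof}
For $\sigma=\ell$ this is Moser's composition inequality \cite{Mos}. For $\sigma<\ell$ we interpolate as in \cite{Tar}. Let $w_n$ be a smooth Fourier cutoff of $w$ at frequency $2^n$, so that $\|w_n\|_{L^\infty}\le C\|w\|_{L^\infty}$. Let $P_n$ project onto the frequencies $4^n\le1+|k|^2<4^{n+1}$. Comparing $\Psi(\cdot,w)$ with $\Psi(\cdot,w_n)$ gives
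\[
\|P_n\Psi(\cdot,w)\|_0\le C\|w-w_n\|_0+C2^{-n\ell}(1+\|w_n\|_\ell).
\]
Square, multiply by $4^{n\sigma}$ and sum over $n\ge0$. Since $0<\sigma<\ell$, the coefficient of each $|\hat w(k)|^2$ is bounded by geometric sums of size $C(1+|k|^2)^\sigma$.
\end{proof}

The curve $m_t$ will be differentiable in $H^r$ but not in $H^s$. The next lemma deals with this loss. We shall apply it to $G$, to $U$ and to a competing solution.

\begin{lemma}\label{lem:diff}
Let $W:[0,T]\times\sQ_\rho\to Y$ be uniformly differentiable and continuous in $t$, with $\|W(t,\tilde m)-W(t,m)\|_Y\le L\|\tilde m-m\|_0$. Let $\rho'<\rho$.
\begin{itemize}
\item[(i)] $DW(t,m)$ extends to $\dot H^0$ with norm at most $L$, and $DW(t,m)\mu$ is continuous in $(t,m,\mu)\in[0,T]\times\sQ_\rho\times\dot H^0$.
\item[(ii)] $\cR_W(t,m,\tilde m)=o(\|\tilde m-m\|_r)$, uniformly in $t$ and in $m,\tilde m\in\sQ_{\rho'}$.
\item[(iii)] If $t\mapsto m_t\in\sQ_{\rho'}$ is of class $C^1$ into $H^r$, then
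\[
W(t+h,m_{t+h})-W(t+h,m_t)=h\,DW(t,m_t)\partial_tm_t+o(h).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For fixed $m'\in\sQ_\rho$, the function $DW(t,m)(m'-m)$ is continuous in $(t,m)$, being the uniform limit of $\theta^{-1}[W(t,m+\theta(m'-m))-W(t,m)]$ as $\theta\downarrow0$. Each $\mu\in\dot H^s$ is a multiple of some $m'-\ov m=(m'-m)-(\ov m-m)$, so $DW(t,m)\mu$ is continuous too. If $m>0$ and $\|m-\ov m\|_s<\rho$, then $m+\theta\mu\in\sQ_\rho$ for small $\theta$, whence $\|DW(t,m)\mu\|_Y\le L\|\mu\|_0$. Such $m$ are dense in $\sQ_\rho$, and $\dot H^s$ is dense in $\dot H^0$. This proves (i).

(ii) Let $\delta=\|\tilde m-m\|_r$, and split $\tilde m-m=\mu^\flat+\mu^\sharp$ into the frequencies $|k|\le N$ and $|k|>N$. Then $\|\mu^\flat\|_s\le C_N\delta$ and $\|\mu^\sharp\|_{L^\infty}\le\e_N\delta$, where $\e_N\to0$ because $r>d/2$. For small $\delta$ put
\[
m'=(1-\theta)(m+\mu^\flat)+\theta\ov m,\qquad\theta=\e_N\delta/\ov m\le1 .
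\]
Since $m+\mu^\flat=\tilde m-\mu^\sharp\ge-\theta\ov m$, this is a probability density. It satisfies $\|m'-m\|_s\le C_N\delta$ and $\|m'-\tilde m\|_0\le C\e_N\delta$. So, for fixed $N$ and $\delta\to0$, we have $m'\in\sQ_\rho$ and
\[
\|\cR_W(t,m,\tilde m)\|_Y\le\|\cR_W(t,m,m')\|_Y+2L\|m'-\tilde m\|_0\le o(\delta)+CL\e_N\delta .
\]
Now let $N\to\infty$. Finally, (iii) follows from (i) and (ii).
\end{proof}

\section{Well-posedness of the system and of its linearization}\label{sec:mfg}

From now on $C$ depends only on the data, $R$ and $R'$, and ``$T$ small'' means $T\le1/C$. We say that a pair $(v,\mu)$ has \emph{source} $S=(g,f)$, with values in $\R^d\times\R$, if
\[
\partial_t\mu-\Delta\mu=\diver g,\qquad\partial_tv+\Delta v=f\qquad\text{on }I.
\]
We put $E_\sigma(v,\mu)=\|v\|_{X^{\sigma+1}}+\|\mu\|_{X^\sigma}$, so that $\sup_I\|(\nabla v,\mu)\|_\sigma\le E_\sigma(v,\mu)$.

\begin{lemma}\label{lem:fb}
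Let $(v,\mu)$ have source $S$, with $E_\sigma(v,\mu)<\infty$ and $\|v(T)\|_{\sigma+1}\le L\|\mu(T)\|_\sigma+\kappa$ for some $L,\kappa\ge0$. Then
\begin{equation}\label{eq:fb1}
E_\sigma(v,\mu)\le C_L\Big(\|\mu(t_0)\|_\sigma+\kappa+\sqrt T\sup_I\|S\|_\sigma\Big).
\end{equation}
If also $\|S\|_\sigma\le L\|(\nabla v,\mu)\|_\sigma+\kappa$ on $I$, and $T$ is small in terms of $L$, then
\begin{equation}\label{eq:fb2}
E_\sigma(v,\mu)\le4C_L\big(\|\mu(t_0)\|_\sigma+\kappa\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:heat} to $\mu$, which bounds $\|\mu(T)\|_\sigma$ as well, and then to $v$. This gives \eqref{eq:fb1}. If $LC_L\sqrt T\le1/2$, absorbing the last term gives \eqref{eq:fb2}.
\end{proof}

We record the bounds on the data. Lemma \ref{lem:diff} applies to $G$ with $Y=H^1$ and gives $\|DG(m)\mu\|_1\le C\|\mu\|_0$ on $\sQ_{R+2}$. Interpolating with (H3), and then using the mean value inequality on segments, we get for $m,\tilde m\in\sQ_{R+2}$ and $0\le\sigma\le s-1$
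\begin{equation}\label{eq:G}
\|DG(m)\mu\|_{\sigma+1}\le C\|\mu\|_\sigma,\qquad\|G(\tilde m)-G(m)\|_{\sigma+1}\le C\|\tilde m-m\|_\sigma.
\end{equation}
In particular $\cK=G(\sQ_{R+2})$ is compact in $H^s$. Let $M=R+4+\max_{\gamma\in\cK}\|\gamma\|_s$.

Extend $\cH$ to $q<0$ by a reflection of sufficiently high order, which preserves (H2), and set
\[
F(t,x,p,q)=\big(qD_p\cH(t,x,p,q),\ \cH(t,x,p,q)\big).
\]
This function is continuous, since $D_p\cH$ is a locally uniform limit of difference quotients. We omit $(t,x)$ and write $F'$ for the Jacobian in $(p,q)$. The equations in \eqref{eq:mfg} say that \emph{$(u,m)$ has source $F(w)$, where $w=(\nabla u,m)$}. If $\|w\|_{s-1},\|\tilde w\|_{s-1}\le M$, then
\begin{gather}
\|F(w)\|_{s-1}+\|F'(w)\|_{s-1}\le C,\qquad\|F(w)\|_s\le C(1+\|w\|_s),\label{eq:F1}\\
\|F(\tilde w)-F(w)\|_\sigma\le C\|\tilde w-w\|_\sigma\qquad(0\le\sigma\le s-1).\label{eq:F2}
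\end{gather}
Indeed, \eqref{eq:F1} is Lemma \ref{lem:moser}, with $\ell=\lfloor s\rfloor+1$ for $F$ and $\ell=\lfloor s\rfloor$ for $F'$. Then \eqref{eq:F2} is \eqref{eq:product} with $a=\int_0^1F'(w+\theta(\tilde w-w))\,d\theta$.

We call $(u,m)\in X^s\times X^s$ an \emph{equilibrium} if it solves \eqref{eq:mfg}, with $m_t\in\sQ_{R+2}$ and $\|u(t)\|_s+\|m_t\|_s\le M$ on $I$. Its restriction to any $[t_1,T]\subset I$ is again an equilibrium. The source $F(w)$ is continuous into $L^2$ and bounded in $H^{s-1}$, hence continuous into $H^{r+1}$. The equations then give
\begin{equation}\label{eq:time}
u,m\in C^1(I;H^r),\qquad\|\partial_tu\|_r+\|\partial_tm\|_r\le C.
\end{equation}

\begin{theorem}\label{thm:mfg}
Let $\e=\frac12\min\{1,R-R'\}$ and let $T$ be small. From each $(t_0,m_0)\in[0,T]\times\sQ_{R+1}$ there starts a unique equilibrium, and
\begin{equation}\label{eq:stay}
\|m_t-\ov m\|_s\le\|m_0-\ov m\|_s+\e\qquad(t\in I).
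\end{equation}
Any two equilibria on the same interval $I$ satisfy
\begin{equation}\label{eq:stab}
E_\sigma(\tilde u-u,\tilde m-m)\le C\|\tilde m_{t_0}-m_{t_0}\|_\sigma,\qquad\sigma\in\{0,r\}.
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{eq:stab} follows from \eqref{eq:fb2}, \eqref{eq:G} and \eqref{eq:F2}, and it gives uniqueness.

For existence, let $\pi:L^2\to\sQ_{R+2}$ be the nearest point projection, which is $1$-Lipschitz in $L^2$. For $\eta>0$ the set
\[
\cB=\Big\{w\in C(I;L^2)^{d+1}:\ \sup_I\|w\|_{s-1}\le M,\ \ \|w\|_{L^2(I;H^s)}\le\eta\Big\}
\]
is closed in $C(I;L^2)^{d+1}$ by Fatou's lemma. Given $w\in\cB$, let $(u,m)$ be the pair with source $F(w)$, $m_{t_0}=m_0$ and $u(T)=\gamma:=G(\pi m_T)\in\cK$; one solves first for $m$ and then for $u$. Put $\Phi w=(\nabla u,m)$. By Lemma \ref{lem:heat} and \eqref{eq:F1},
\[
\|m-e^{(t-t_0)\Delta}m_0\|_{X^s}\le C(\sqrt T+\eta),\qquad\|u-e^{(T-t)\Delta}\gamma\|_{X^s}\le C\sqrt T.
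\]
Fix $\eta$ with $C\eta\le\e/2$. For $T$ small we obtain \eqref{eq:stay} and $\|u(t)\|_s+\|m_t\|_s\le M$. Moreover,
\[
\|\Phi w\|_{L^2(I;H^s)}\le C\sqrt T+\Big(\sum_k\big(1-e^{-2T|k|^2}\big)(1+|k|^2)^s|\hat\gamma(k)|^2\Big)^{1/2}.
\]
The right side tends to $0$ with $T$, uniformly for $\gamma$ in the compact set $\cK$ by Dini's theorem. Thus $\Phi(\cB)\subset\cB$ for $T$ small. By \eqref{eq:fb1}, \eqref{eq:G} and \eqref{eq:F2} with $\sigma=0$,
\[
\sup_I\|\Phi\tilde w-\Phi w\|_0\le C\sqrt T\sup_I\|\tilde w-w\|_0,
\]
so $\Phi$ has a fixed point for $T$ small.

The argument for \eqref{eq:time} applies to the corresponding pair $(u,m)$. Hence $m$ is a classical solution of a linear Fokker--Planck equation, whose drift $D_p\cH(w)$ is bounded in $C^1(\T^d)$. It keeps mass one, and it is nonnegative by the maximum principle. By \eqref{eq:stay}, $m_t\in\sQ_{R+2}$. Therefore $\pi m_T=m_T$, and $(u,m)$ is an equilibrium.
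\end{proof}

\begin{lemma}\label{lem:lin}
Let $|\sigma|\le s-1$. Let $A$ be a measurable field of $(d+1)\times(d+1)$ matrices with $\sup_I\|A\|_{s-1}\le L$, and let $\Gamma:H^\sigma\to H^{\sigma+1}$ be linear with norm at most $L$. If $T$ is small in terms of $L$, then for each $\mu_0\in H^\sigma$ there is a unique $(v,\mu)\in X^{\sigma+1}\times X^\sigma$ such that
\begin{equation}\label{eq:lin}
(v,\mu)\text{ has source }A(\nabla v,\mu),\qquad\mu(t_0)=\mu_0,\qquad v(T)=\Gamma\mu(T).
\end{equation}
It satisfies $E_\sigma(v,\mu)\le C_L\|\mu_0\|_\sigma$.
\end{lemma}

\begin{proof}
Given $\xi\in C(I;H^\sigma)^{d+1}$, let $(v,\mu)$ have source $A\xi$ and satisfy the last two conditions. By \eqref{eq:product} and \eqref{eq:fb1}, the map $\xi\mapsto(\nabla v,\mu)$ is a contraction. The bound is \eqref{eq:fb2}.
\end{proof}

Let $(u,m)$ be the equilibrium starting from $(t_0,m_0)\in[0,T]\times\sQ_{R+1}$. The linearization of \eqref{eq:mfg} at $(u,m)$ is \eqref{eq:lin} with
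\[
A=F'(w),\qquad\Gamma\mu=DG(m_T)\big(\mu-\hat\mu(0)\big).
\]
We define
\[
U(t_0,m_0)=u(t_0),\qquad K(t_0,m_0)\mu_0=v(t_0).
\]
By \eqref{eq:G}, \eqref{eq:F1} and Lemma \ref{lem:lin}, $K(t_0,m_0)$ is a linear operator on $L^2$ with
\begin{equation}\label{eq:K}
\|K(t_0,m_0)\mu_0\|_{\sigma+1}\le C\|\mu_0\|_\sigma,\qquad\sigma\in\{0,r\}.
\end{equation}

\section{A dual estimate on the linearized system}\label{sec:dual}

\begin{theorem}\label{thm:dual}
For $T$ small, $t_0<T$ and $\mu_0\in L^2$,
\[
\|K(t_0,m_0)\mu_0\|_{1-s}\le C(T-t_0)^{-\lceil s\rceil}\|\mu_0\|_{-s}.
\]
Under \eqref{eq:Gneg} this holds for all $t_0\le T$ without the factor $(T-t_0)^{-\lceil s\rceil}$.
\end{theorem}

\begin{proof}
Let $\phi\in H^{s-1}$. The adjoint $\Gamma^*$ is bounded from $H^{-1}$ to $H^0$. So Lemma \ref{lem:lin} with $\sigma=-1$ gives a pair $(\psi,n)$ with source $A^\top\zeta$, where $\zeta=(\nabla\psi,n)$, and with $n(t_0)=\phi$, $\psi(T)=\Gamma^*n(T)$. Let $\xi=(\nabla v,\mu)$. Both $\xi$ and $\zeta$ lie in $L^2(I\times\T^d)$. Computing on each Fourier mode, where the Laplacians cancel, and summing, we find
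\[
\frac{d}{dt}\big(\langle v,n\rangle-\langle\mu,\psi\rangle\big)=\langle A\xi,\zeta\rangle-\langle\xi,A^\top\zeta\rangle=0.
\]
The bracket vanishes at $t=T$. Hence $\langle K(t_0,m_0)\mu_0,\phi\rangle=\langle\mu_0,\psi(t_0)\rangle$, and it suffices to bound $\|\psi(t_0)\|_s$.

Under \eqref{eq:Gneg}, $\Gamma^*$ is bounded from $H^{s-1}$ to $H^s$. Lemma \ref{lem:lin} with $\sigma=s-1$ then gives $\|\psi(t_0)\|_s\le C\|\phi\|_{s-1}$.

In general we remove the terminal condition with a weight. For integers $i\ge0$ put
\[
(\psi_i,n_i)=(T-t)^i(\psi,n),\qquad\sigma_i=\min\{i,s\}-1,\qquad N_i=E_{\sigma_i}(\psi_i,n_i).
\]
We know that $N_0\le C\|\phi\|_{-1}$. For $i\ge1$ we have $\psi_i(T)=0$, $\|n_i(t_0)\|_{\sigma_i}\le\|\phi\|_{s-1}$ and
\[
\partial_tn_i-\Delta n_i=\diver g_i-i\,n_{i-1},\qquad\partial_t\psi_i+\Delta\psi_i=f_i-i\,\psi_{i-1},
\]
where $(g_i,f_i)=(T-t)A^\top(\nabla\psi_{i-1},n_{i-1})$. Since $\sigma_i\le\sigma_{i-1}+1$, \eqref{eq:product} shows that $g_i,f_i,n_{i-1},\psi_{i-1}$ are bounded by $CN_{i-1}$ in $L^2(I;H^{\sigma_i})$. Lemma \ref{lem:heat} gives $N_i\le C(\|\phi\|_{s-1}+N_{i-1})$ for $1\le i\le\lceil s\rceil$. At $i=\lceil s\rceil$ we obtain $(T-t_0)^{\lceil s\rceil}\|\psi(t_0)\|_s\le C\|\phi\|_{s-1}$.
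\end{proof}

\section{The derivative of the master function}\label{sec:var}

\begin{theorem}\label{thm:var}
For $T$ small, $U$ is bounded in $H^s$ on $[0,T]\times\sQ_{R+1}$, and
\begin{equation}\label{eq:Lip}
\|U(t_1,\tilde m_0)-U(t_0,m_0)\|_0\le C\big(|t_1-t_0|+\|\tilde m_0-m_0\|_0\big).
\end{equation}
Moreover, $U$ is uniformly differentiable with values in $H^r\subset C(\T^d)$, and $DU=K$ on $\dot H^s$.
\end{theorem}

\begin{proof}
We have $\|U\|_s\le M$, and \eqref{eq:stab} gives the Lipschitz bound in the measure. For $t_1>t_0$, compare on $[t_1,T]$ the equilibria starting from $(t_0,m_0)$ and from $(t_1,m_0)$. By \eqref{eq:stab} and \eqref{eq:time},
\[
\|U(t_1,m_0)-U(t_0,m_0)\|_0\le C\|m_0-m_{t_1}\|_0+\|u(t_1)-u(t_0)\|_0\le C(t_1-t_0).
\]

Now let $(\tilde u,\tilde m)$ start from $(t_0,\tilde m_0)$, and let $(v,\mu)$ solve the linearized system with $\mu_0=\tilde m_0-m_0$. Put $\delta=\|\mu_0\|_r$ and
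\[
(z,\nu)=(\tilde u-u-v,\ \tilde m-m-\mu).
\]
Then $\nu(t_0)=0$, $z(T)=\Gamma\nu(T)+\cR_G(m_T,\tilde m_T)$, and $(z,\nu)$ has source
\[
A(\nabla z,\nu)+\big[F(\tilde w)-F(w)-F'(w)(\tilde w-w)\big].
\]
By \eqref{eq:stab}, $\sup_I\|\tilde w-w\|_r\le C\delta$. So the bracket is at most $C\delta^2$ pointwise, and $\|\cR_G(m_T,\tilde m_T)\|_1=o(\delta)$ by Lemma \ref{lem:diff}(ii) with $\rho'=R+2$. Estimate \eqref{eq:fb2} with $\sigma=0$ gives $\|z(t_0)\|_1=o(\delta)$. Also $\|z(t_0)\|_{r+1}\le C\delta$, by \eqref{eq:stab} and \eqref{eq:K}. Interpolating,
\[
\|U(t_0,\tilde m_0)-U(t_0,m_0)-K(t_0,m_0)\mu_0\|_r=\|z(t_0)\|_r=o(\delta),
\]
uniformly in $t_0,m_0,\tilde m_0$. Since $\delta\le\|\mu_0\|_s$, the proof is complete.
\end{proof}

\section{Existence and uniqueness for the master equation}\label{sec:master}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_*$ satisfy the finitely many smallness conditions above. By Theorem \ref{thm:var}, Lemma \ref{lem:diff} applies to $U$ with $Y=L^2$ and $\rho=R+1$.

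\medskip

{\bf Existence.} We have $U(T,\cdot)=G$, and (b) with $j=1$ follows from Theorem \ref{thm:var} and \eqref{eq:K}. Fix $m_0\in\sQ_R$. By \eqref{eq:Lip} and the $H^s$ bound, $t\mapsto U(t,m_0)$ is continuous into $H^\sigma$ for every $\sigma<s$. This gives (a), except for the existence and continuity of $\partial_tU$. With $U=U(t,m_0)$, put
\begin{align*}
b(t)&=\Delta m_0+\diver\big(m_0D_p\cH(t,\cdot,\nabla U,m_0)\big),\\
J(t)&=-\Delta U+\cH(t,\cdot,\nabla U,m_0)-DU(t,m_0)b(t).
\end{align*}
As in \eqref{eq:time}, $b$ is continuous into $\dot H^r$. So $DU(t,m_0)b(t)$ is continuous into $L^2$ by Lemma \ref{lem:diff}(i), and bounded in $H^{r+1}$ by \eqref{eq:K}. It follows that $J\in C([0,T]\times\T^d)$.

Let $(u,m)$ be the equilibrium starting from $(t_0,m_0)$, $t_0<T$. By \eqref{eq:stay}, $m_t\in\sQ_{R+1/2}$, and $u(t)=U(t,m_t)$ by uniqueness of equilibria. Lemma \ref{lem:diff}(iii), \eqref{eq:time} and \eqref{eq:mfg} give, in $L^2$ as $h\downarrow0$,
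\begin{align*}
U(t_0+h,m_0)-U(t_0,m_0)&=u(t_0+h)-u(t_0)-\big[U(t_0+h,m_{t_0+h})-U(t_0+h,m_0)\big]\\
&=hJ(t_0)+o(h).
\end{align*}
A continuous function with a continuous right derivative is the integral of that derivative. Hence $\partial_tU=J$ on $[0,T]\times\T^d$, which completes (a) and proves (c).

\medskip

{\bf The kernel.} By Theorem \ref{thm:dual}, $DU(t,m)$ extends to an operator $\dot H^{-s}\to H^{1-s}$, bounded locally uniformly in $t<T$. By Lemma \ref{lem:diff}(i) and density, $DU(t,m)\mu\in H^{1-s}$ is continuous on $[0,T)\times\sQ_R\times\dot H^{-s}$. The Dirac mass $y\mapsto\delta_y$ is of class $C^2$ into $H^{-s}$, because $s>d/2+2$. Therefore
\[
\dU(t,\cdot,m)(y):=DU(t,m)(\delta_y-m)
\]
has the stated continuity. For $\mu\in\dot H^0$ we have $\int(\delta_y-m)\mu(y)\,dy=\mu$ in $H^{-s}$. So this is a kernel of $DU(t,m)$, and integration by parts in $y$ turns \eqref{eq:master2} into \eqref{eq:master}. The function in \eqref{eq:kernel} is $\psi-\int\psi\,dm$, where $\psi\in\dot H^s$ represents the functional $\mu\mapsto\langle DU(t,m)\mu,\phi\rangle$ on $\dot H^{-s}$. Thus \eqref{eq:kernel} follows from Theorem \ref{thm:dual}. Under \eqref{eq:Gneg} the same argument applies on $[0,T]$ with uniform bounds.

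\medskip

{\bf Uniqueness.} Let $V$ be a solution on $\sQ_R$, with index $j$ in (b). Constants may now depend on $V$. By (b) and the mean value inequality, Lemma \ref{lem:diff} applies to $V$ with $Y=L^2$ and $\rho=R$. Let $(u,m)$ be the equilibrium starting from $(t_0,m_0)\in[0,T)\times\sQ_{R'}$. By \eqref{eq:stay}, $m_t\in\sQ_{R'+\e}$, and $R'+\e<R$. The function
\[
z(t)=V(t,m_t)-u(t)
\]
is continuous into $L^2$, bounded in $C^2(\T^d)$, and vanishes at $T$. By Lemma \ref{lem:diff}(iii) it is differentiable into $L^2$ on $(t_0,T)$, with $\partial_tz=\partial_tV+DV\,\partial_tm-\partial_tu$. Substituting \eqref{eq:master2} and \eqref{eq:mfg}, we get
\[
\partial_tz+\Delta z=f-DV(t,m_t)\,\diver g,\qquad(g,f)=F\big(w+(\nabla z,0)\big)-F(w).
\]
Here $(g,f)=a\nabla z$, where $a=\int_0^1D_pF(w+\theta(\nabla z,0))\,d\theta$ is bounded in $C^1(\T^d)$. By (b),
\[
\|\partial_tz+\Delta z\|_j\le C\|(g,f)\|_j\le C\|z\|_{j+1}.
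\]
As $j+1\le2$, the right side is bounded. So $z$ is Lipschitz into $L^2$, and its equation holds in distributions. Lemma \ref{lem:heat} on $[t,T]$ gives
\[
\|z(t)\|_{j+1}^2\le C\int_t^T\|z(\tau)\|_{j+1}^2\,d\tau .
\]
By Gronwall's lemma $z=0$, and so $V(t_0,m_0)=U(t_0,m_0)$.
\end{proof}

\appendix

\section{Counterexamples}\label{sec:examples}

The Hamiltonians below have the form $a(x)P(p)Q(q)$, with $a$ smooth and $P,Q$ polynomials, which is admitted in \cite[Remark 2.1]{AM}.

\begin{example}[Testing in $x$ is necessary]
Let $\cH=-q$ and $G=0$. Then $m_t=e^{(t-t_0)\Delta}m_0$, and
\[
U(t,m)=\int_0^{T-t}e^{2\tau\Delta}m\,d\tau .
\]
This is also the function constructed in \cite{AM}. By Theorem \ref{thm:main}(3), for small $T$ every solution agrees with it near $\ov m$. The operator $DU(t,m)$ is the Fourier multiplier $(1-e^{-2(T-t)|k|^2})/(2|k|^2)$, $k\ne0$. So, for $t<T$ and any $x$, the Fourier coefficients of $\dU(t,x,m)(\cdot)$ have modulus comparable to $|k|^{-2}$. This function is not even in $H^2$.
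\end{example}

\begin{example}[The bound can blow up at $t=T$]
Let $\cH=0$ and $G(x,m)=\int\gamma\,dm$, where $\gamma$ is continuous but not in $H^s$. Then (H3) holds, as do the assumptions on $G$ in \cite{AM}. Up to a constant, $\dU(t,x,m)(\cdot)=e^{(T-t)\Delta}\gamma$, whose $H^s$ norm tends to infinity as $t\to T$.
\end{example}

\begin{example}[One cannot take $R'=R$]
Let $d=1$ and $R>0$. Let $m^*$ maximize $\int\cos y\,dm(y)$ over $\sQ_R$, with maximum $c$. Choose $\lambda$ with $\lambda\int\sin^2y\,dm^*(y)>c$, and take $\cH=\lambda p\sin x$, $G=0$. Then $0$ is a solution for every $T>0$. Let $\psi$ be the smooth solution of
\[
-\partial_t\psi=\partial_{yy}\psi-\lambda\sin y\,\partial_y\psi,\qquad\psi(T,y)=\cos y,
\]
and put $\ell(t,m)=\int\psi(t)\,dm$. Let $\chi$ be smooth, zero on $(-\infty,c]$ and positive on $(c,\infty)$. The function $V(t,x,m)=\chi(\ell(t,m))$ has a smooth kernel, satisfies \eqref{eq:master2}, and vanishes on $\sQ_R$ at $t=T$. It is thus a solution on $\sQ_R$, both in our sense and in that of \cite{AM}. However,
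\[
\ell(T,m^*)=c,\qquad-\partial_t\ell(T,m^*)=-c+\lambda\int\sin^2y\,dm^*(y)>0 .
\]
Hence $V(t,x,m^*)>0$ for $t<T$ close to $T$, and uniqueness on all of $\sQ_R$ fails for every $T$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Amb} D.~M. Ambrose, \emph{Existence theory for non-separable mean field games in Sobolev spaces}, Indiana Univ. Math. J. 71 (2022); arXiv:1807.02223.

\bibitem{AM} D.~M. Ambrose and A.~R. M\'esz\'aros, \emph{Well-posedness of mean field games master equations involving non-separable local Hamiltonians}, arXiv:2105.03926. Statements and numbering refer to the arXiv version.

\bibitem{CCP} P. Cardaliaguet, M. Cirant and A. Porretta, \emph{Splitting methods and short time existence for the master equations in mean field games}, J. Eur. Math. Soc. 25 (2023), 1823--1918.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.

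\bibitem{CD} A. Cecchin and F. Delarue, \emph{Weak solutions to the master equation of potential mean field games}, arXiv:2204.04315.

\bibitem{CCD} J.-F. Chassagneux, D. Crisan and F. Delarue, \emph{A probabilistic approach to classical solutions of the master equation for large population equilibria}, Mem. Amer. Math. Soc. 280 (2022).

\bibitem{CGM} M. Cirant, R. Gianni and P. Mannucci, \emph{Short-time existence for a general backward-forward parabolic system arising from mean-field games}, Dyn. Games Appl. 10 (2020), 100--119.

\bibitem{GS} W. Gangbo and A. \'Swi\c{e}ch, \emph{Existence of a solution to an equation arising from the theory of mean field games}, J. Differential Equations 259 (2015), 6573--6643.

\bibitem{HMC} M. Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

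\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{MPY} J. Ma, P. Protter and J. Yong, \emph{Solving forward-backward stochastic differential equations explicitly: a four step scheme}, Probab. Theory Related Fields 98 (1994), 339--359.

\bibitem{Maj} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

\bibitem{Mos} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 265--315.

\bibitem{MZZ} C. Mou, J. Zhang and J. Zhou, \emph{Local well-posedness of general mean field game master equations}, arXiv:2606.29132.

\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972), 469--489.

\end{thebibliography}

\end{document}
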